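\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\nextc}{\mathrm{next}}

\begin{document}

\title{Space complexity of searching three-dimensional mazes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A robot with a compass searches a maze if it eventually visits every cell.
Blum and Sakoda (1977) proved that no finite team of finite automata
searches all three-dimensional mazes.
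This paper determines how much memory, and how many robots or pebbles, the task takes.
It is shown that every team of $k$ deterministic robots with $s$ states each
has a trap with at most $s^{2^{O(k)}}$ cells, lying in three layers of the cubic grid.
This holds even if the robots are told their exact coordinates at every step
and may use them in an arbitrary way.
Together with known upper bounds, it follows that
any fixed number of robots needs $\Theta(\log n)$ bits to search $n$-cell mazes,
and that with $(\log n)^{1-\epsilon}$ bits
the necessary and sufficient number of robots, or of pebbles, is $\Theta(\log\log n)$.
The same bounds hold for planar graphs of degree three with unique node identifiers.
Such bounds were previously known for anonymous graphs.
\end{abstract}

\tableofcontents

\sloppy

\section{Introduction}

A maze is a finite connected set of cells of a grid.
An automaton placed in a maze sees which of the adjacent cells are free,
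tells the directions apart, and has to visit every cell.
This is the oldest setting in which graph-walking automata have been studied.

In the plane, no finite automaton can do this, as proved by Budach~\cite{Budach}.
One pebble does not help~\cite{Hoffmann},
whereas two pebbles, or two cooperating automata, are enough~\cite{BlumKozen}.
In three dimensions, Blum and Sakoda~\cite{BlumSakoda}
showed that every finite team of automata has a \emph{trap},
that is, a maze that it fails to search;
see also Hemmerling~\cite{Hemmerling_traps,Hemmerling_book}.

To turn such a result into a lower bound on memory, one needs small traps.
The classical constructions stretch corridors by amounts
that the automaton cannot notice in any of its states.
An $s$-state automaton can count modulo many different primes,
and so the resulting traps have size exponential in a power of $s$,
already for a single automaton.
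This gives a lower bound of order $\log\log n$ bits for mazes with $n$ cells,
while the upper bound is $O(\log n)$ bits~\cite{AKLLR,Reingold}.

For \emph{anonymous} graphs, which have no compass and no node names,
the corresponding questions are settled.
Fraigniaud et al.~\cite{FraigniaudEtAl} proved that one robot needs $\Omega(\log n)$ bits.
Rollik~\cite{Rollik} constructed planar traps for $k$ robots,
of size growing as a tower of height $O(k)$.
Disser, Hackfeld and Klimm~\cite{DisserHackfeldKlimm} found traps of size $O(s^{2^{5k}})$,
and showed that $\Theta(\log\log n)$ robots or pebbles are necessary and sufficient
when the memory is small.
All these lower bounds rest on one fact:
where all nodes look alike, an automaton soon starts repeating itself.
The same fact underlies the lower bounds on the size of halting, returning
and reversible graph-walking automata
by Martynova and Okhotin~\cite{MartynovaOkhotin},
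who asked for lower bound methods of this area
to be carried over to navigation with limited memory.

Periodicity disappears once a robot can read its coordinates or a node identifier.
For such robots, routing \emph{without} memory is known to be impossible,
both in three-dimensional geometric graphs~\cite{DurocherKirkpatrickNarayanan}
and in networks with failed links~\cite{FeigenbaumEtAl}.
Larger lower bounds are known for directed graphs~\cite{FraserKranakisUrrutia,KawashimaKitamuraIzumi},
where a robot cannot step back.

The goal of this paper is to obtain tight bounds for three-dimensional mazes,
by a method that does not use periodicity.
The main result, Theorem~\ref{theorem_main},
gives a trap with $s^{2^{O(k)}}$ cells for every team of $k$ robots with $s$ states,
even if each robot has a separate transition table for each cell of the grid.
For every fixed $k$, the trap is of polynomial size.
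Thus, a compass, coordinates and unlimited local computation
leave the orders of growth known for anonymous graphs unchanged.

The model is defined in Section~\ref{section_definitions},
and the matching upper bounds are recalled in Section~\ref{section_upper}.
The lower bound is then proved in three steps.

The \emph{rank} of a piece of a maze is the number of configurations
in which a robot can emerge after passing through it.
In Section~\ref{section_sieve},
a constant number of pieces of rank at most $r$
are assembled into a \emph{sieve},
which has rank at most $(1-\eta)r$ after some of its passages are blocked.
Here $\eta>0$ is an absolute constant.
Hence, sieves nested to a logarithmic depth let nothing through.
In Section~\ref{section_layout}, nested sieves are laid out in three layers of the grid.

Section~\ref{section_teams} deals with teams.
It is shown that, in order to pass through more and more deeply nested sieves,
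more and more robots have to gather in a tight \emph{cluster}.
A cluster has few configurations and moves as a single robot,
so that further sieves stop it, unless one more robot joins.
The resulting bounds on memory and on pebbles are collected in Section~\ref{section_consequences}.

Several ingredients come from earlier work.
Counting the computations that survive a passage
goes back to Sipser's lower bound for sweeping automata~\cite{Sipser_sweeping}.
A recursion that gains a constant factor in a rank argument at each level
is used in the recent exponential lower bound for two-way automata~\cite{OpenAI}.
That an automaton can be forced to act at a junction as in a depth-first search
is an idea of Boja\'nczyk and Colcombet~\cite{BojanczykColcombet}.
Building a barrier for $j$ robots out of barriers for $j-1$ robots
is the scheme of Rollik~\cite{Rollik}
and of Disser, Hackfeld and Klimm~\cite{DisserHackfeldKlimm}.
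None of these results is used in the proof of Theorem~\ref{theorem_main}.

\section{Robots in mazes}\label{section_definitions}

The elements of $\Z^3$ are called \emph{cells}.
Let $D$ be the set of the six unit vectors along the axes;
two cells are adjacent if their difference is in $D$.
A \emph{maze} is a finite connected set of cells.
It is a \emph{three-layer maze} if it is contained in $\Z^2 \times \{0,1,2\}$.
All logarithms are binary.

\begin{definition}
A \emph{team of $k$ robots with $s$ states} consists of
\begin{itemize}
\item a set $Q$ of $s$ states;
\item an initial state for each robot;
\item for each robot $i \in \{1,\ldots,k\}$, an arbitrary transition function
\[
	\delta_i \colon \Z^3 \times 2^D \times (Q \cup \{\bot\})^k \to Q \times (D \cup \{0\}).
\]
\end{itemize}
The arguments of $\delta_i$ are the current cell of the robot,
the set of directions in which the maze continues from this cell,
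and the states of all robots in this cell, with $\bot$ for those that are elsewhere.
The value is the next state and a move,
which is either $0$ or one of the available directions.
All robots make their transitions simultaneously.
\end{definition}

A robot with $2^b$ states is said to have $b$ bits of memory.
A team \emph{searches} a maze if, whichever cell all robots start at,
every cell is eventually visited by some robot.
The robots need not halt or return.

If the transition functions ignore their first argument,
this is the classical model of cooperating automata with a compass.
A robot with $s \geqslant 2$ states and $p$ distinguishable pebbles
is a special case of a team of $p+1$ robots with $s$ states.
Indeed, a pebble can be represented by a robot that remembers whether it is being carried,
and computes the owner's decision whenever they share a cell.

\begin{theorem}\label{theorem_main}
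There is a constant $C$, such that for all $k \geqslant 1$ and $s \geqslant 2$
there exist a set $H \subset \Z^2 \times \{0,1,2\}$ of at most $s^{C^k}$ cells
and two cells $v_{\mathrm{start}}, v_{\mathrm{goal}} \in H$ with the following property.
For every team of $k$ robots with $s$ states,
there is a maze $\Lambda \subseteq H$ containing both cells,
in which the team started at $v_{\mathrm{start}}$ never visits $v_{\mathrm{goal}}$.
As a graph, $\Lambda$ is planar and has degree at most three.
\end{theorem}

Note that $H$, $v_{\mathrm{start}}$ and $v_{\mathrm{goal}}$ are chosen before the team.
The robots may therefore know their destination and have a complete map of $H$.
All they do not know is which cells of $H$ have been removed.

\section{Known upper bounds}\label{section_upper}

A maze is a graph of bounded degree with locally distinct edge labels,
and so the algorithms for anonymous graphs apply to it.
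The following two results are used only to show that the new lower bounds are tight.
Neither of them needs coordinates.

\begin{known}[Aleliunas et al.~\cite{AKLLR}; uniform version by Reingold~\cite{Reingold}]\label{known_memory}
For every $n$, there is a single robot with $O(\log n)$ bits of memory
that visits all nodes of every connected undirected graph with at most $n$ nodes.
\end{known}

\begin{known}[Disser, Hackfeld and Klimm~\cite{DisserHackfeldKlimm}]\label{known_pebbles}
All nodes of every connected undirected graph with at most $n$ nodes can be visited
by a robot with constant memory and $O(\log\log n)$ distinguishable pebbles,
and also by a team of $O(\log\log n)$ robots with constant memory each.
\end{known}

\section{Construction of a ``sieve''}\label{section_sieve}

The trap is first constructed as an abstract graph, whose edges are called \emph{links}.

\begin{definition}
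The \emph{sieve} is the graph with the following vertices and links.
\begin{itemize}
\item There are eleven \emph{hubs}: two denoted by $a$ and $b$, and nine \emph{inner hubs}.
\item For every two distinct hubs $v$ and $w$, there is a \emph{gate} $vw=wv$,
	joined by one link to $v$ and by another link to $w$.
\item There are two \emph{terminals}, one joined by a link to $a$, and the other to $b$.
\end{itemize}
\end{definition}

The sieve has $55$ gates and $112$ links.
Each gate can be \emph{open} or \emph{closed}.
The open gates are regarded as the edges of a graph $G$ on the hubs,
and $G$ is identified with its set of edges.
The graph $G$ is \emph{admissible}
if it connects $a$ to $b$ and has at most one cycle.

Let $N_0$ be a single link, with its end-points as terminals.
The \emph{network} $N_{d+1}$ is obtained from the sieve
by replacing each link with a copy of $N_d$,
whose terminals are identified with the end-points of the link.
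These $112$ copies are the \emph{parts} of $N_{d+1}$.
For $d \geqslant 1$, each terminal of $N_d$ lies on a single link;
these two \emph{end links} have no common vertex.
A \emph{setting} of a network declares each gate, at all levels, open or closed.
It is admissible if it defines an admissible graph in every copy of the sieve.

Networks are traversed by abstract walkers.
Later, one configuration of a walker will describe a whole group of robots.

\begin{definition}\label{definition_walker}
A \emph{walker of width $m$} on a network is a set of \emph{configurations},
each lying on a link, with at most $m$ configurations per link,
together with a partial function $\nextc_\sigma$ on configurations for each setting $\sigma$,
subject to two conditions.
\begin{itemize}
\item The links of $c$ and of $\nextc_\sigma(c)$ coincide,
	or have a common vertex that is not a closed gate.
\item The value $\nextc_\sigma(c)$, and whether it is defined,
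	depends on $\sigma$ only through the gates at the end-points of the link of $c$.
\end{itemize}
\end{definition}

No relation is assumed between the behaviour of a walker on different links.

\begin{definition}
Fix a walker on a network.
Let $K$ be one of the copies of $N_d$, with $d \geqslant 1$, used in constructing this network,
and fix a setting of $K$.
A \emph{crossing} of $K$ is a sequence of configurations $c_0, \ldots, c_t$,
with $c_{i+1}=\nextc_\sigma(c_i)$ for some setting $\sigma$ extending that of $K$,
such that $c_0$ and $c_t$ lie on different end links of $K$,
and $c_1, \ldots, c_{t-1}$ lie on the remaining links of $K$.
The configuration $c_t$ is then called an \emph{exit} of $K$.
The \emph{rank} of $K$ is the number of its exits, at both ends together.
\end{definition}

The exits of $K$ are thus determined by the setting of $K$ alone.
The next lemma is the reason for introducing the sieve.

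\begin{lemma}\label{lemma_sieve}
Let $\eta=2^{-72}$, and let $r>0$ be a real number.
Let $K$ be a copy of $N_{d+1}$, with $d \geqslant 1$.
Assume that each part of $K$ has been given a setting, under which its rank is at most $r$.
Then the remaining $55$ gates of $K$ can be set according to an admissible graph,
so that the rank of $K$ is at most $(1-\eta)r$.
\end{lemma}

If the rank never drops, then every part that has to be passed is used almost to capacity.
Almost every exit of such a part must then lead to the far terminal,
whatever lies behind the walker and wherever the terminal is attached.
In effect, the walker cannot afford to remember how it has arrived.
This forces it to explore trees in a depth-first manner.
The proof takes one such exploration of a tree and closes it into a cycle in three ways.
In one of the three graphs, a walk goes around the cycle
and leaves through the part by which it came, having missed the far terminal.

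\begin{proof}[Proof of Lemma~\ref{lemma_sieve}]
Suppose that the rank of $K$ exceeds $(1-\eta)r$ for every admissible graph.

For distinct hubs $v$ and $w$, let $P(v,w)$ be the part between the hub $v$ and the gate $vw$.
Its end link at $v$ is its \emph{hub link}, and the other end link is its \emph{gate link}.
Let $\In(v,w)$ and $\Out(v,w)$ be the sets of its exits
on the hub link and on the gate link, respectively.
Then $|\In(v,w)|+|\Out(v,w)| \leqslant r$.

For a graph $G$ on the hubs, the \emph{$G$-walk} from a configuration
is obtained by iterating $\nextc$ with the gates set according to $G$,
until an end link of $K$ is reached.
A walk \emph{probes} $(v,w)$ when it is on the gate link of $P(v,w)$.
Three simple facts are used throughout.
\begin{itemize}
\item Whenever a walk passes through a part from one end link to the other,
	it arrives at an exit of this part.
\item Two $G$-walks that end in different exits of $K$ have no common configuration.
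\item The $G$-walk and the $G'$-walk from the same configuration coincide,
	up to and including the first probe of a pair $(v,w)$
	such that $vw$ belongs to exactly one of $G$ and $G'$.
\end{itemize}
Let $\epsilon=2^{-10}$.

\begin{claim}\label{claim_good}
All but at most $\epsilon r$ of the exits of the parts $P(v,w)$, counted together,
can be declared \emph{good}, so that the following holds.
Let $G$ be admissible, and let $vw$ be an edge whose removal separates $a$ from $b$ in $G$.
Then the $G$-walk from each good exit of $P(v,w)$ reaches an end link of $K$
without visiting the opposite end link of $P(v,w)$,
and distinct good exits of $P(v,w)$ lead to distinct exits of $K$.
\end{claim}

Fix $G$ and $P(v,w)$.
For each exit of $K$, choose a crossing of $K$ that ends in it.
This crossing has to pass through $P(v,w)$.
Consider its last visit to the end link of $P(v,w)$ on the side where it began,
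and its first visit to the other end link after that.
The latter configuration is an exit of $P(v,w)$,
and the $G$-walk from it behaves as required and ends in the chosen exit of $K$.
This selects more than $(1-\eta)r$ distinct exits of $P(v,w)$,
and leaves out fewer than $\eta r$.
Declare an exit good if it is not left out for any $G$.
There are $110$ parts and at most $2^{55}$ graphs to consider,
and $110 \cdot 2^{55}\eta<\epsilon$.
This proves Claim~\ref{claim_good}.

\begin{claim}\label{claim_half}
For all distinct inner hubs $v$ and $w$,
the number $|\In(v,w)|$ differs from $r/2$ by at most $\epsilon r$,
and $|\Out(v,w)| \leqslant r/2+\epsilon r$.
\end{claim}

Take distinct inner hubs $f, h \neq v$, and let $G=\{af, fv, vh, hb\}$.
Each exit of $K$ on the side of $b$ is reached from an element of $\In(v,f)$,
as well as from an element of $\Out(v,h)$.
Each exit on the side of $a$ is likewise reached from $\In(v,h)$ and from $\Out(v,f)$.
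Hence, both $|\In(v,f)|+|\In(v,h)|$ and $|\Out(v,f)|+|\Out(v,h)|$ exceed $(1-\eta)r$.
These two sums add up to at most $2r$, and so the first one differs from $r$ by at most $\eta r$.
Applying this to the three pairs among $w$ and two further inner hubs
shows that $|\In(v,w)|$ differs from $r/2$ by at most $\frac{3}{2}\eta r$.
Claim~\ref{claim_half} follows.

The next two claims are the forms in which Claim~\ref{claim_good} is mostly applied.

\begin{claim}\label{claim_probe}
Let $R$ be a tree on some of the inner hubs, possibly a single hub.
Let $v, p$ be hubs of $R$, and let $w, t$ be distinct inner hubs outside $R$.
Then the $R$-walk from each good exit in $\In(v,w)$
probes $(p,t)$ before it probes $(v,w)$.
For distinct good exits, these walks are disjoint up to their first probes of $(p,t)$.
\end{claim}

Indeed, apply Claim~\ref{claim_good} to $G=R \cup \{aw, wv, pt, tb\}$.
The $G$-walk never probes $(v,w)$, and it has to probe $(p,t)$ on its way to $b$.
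Up to this moment, it coincides with the $R$-walk.

\begin{claim}\label{claim_transport}
Let $v, g, w$ be distinct inner hubs.
There is an injective mapping $\tau_{v,g,w}$ from the good exits in $\Out(v,g)$ to $\In(w,g)$
with the following property.
In every graph in which the neighbours of $g$ are exactly $v$ and $w$,
the walk from a good exit $c \in \Out(v,g)$ first comes to the hub link of $P(w,g)$
in the configuration $\tau_{v,g,w}(c)$,
and does not visit the hub link of $P(v,g)$ before that.
\end{claim}

For the graph $\{av, vg, gw, wb\}$, this follows from Claim~\ref{claim_good}.
Until the walk reaches one of the two hub links mentioned,
it meets only gates of the form $gh$.
Hence, it is the same in all graphs in question.

Denote the inner hubs by $u, x, y, z, q, w_1, w_2, w_3, w_4$.
Let $\{f,g,h\}=\{x,y,z\}$, and consider the walk from a good exit in $\In(u,f)$
with all $55$ gates closed.
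By Claim~\ref{claim_probe}, it probes both $(u,g)$ and $(u,h)$ before $(u,f)$.
Let $A_{fg}$ be the set of those good exits in $\In(u,f)$, for which $(u,g)$ is probed first.
Up to this probe, the walk is the same in every graph
in which $u$ has no neighbours other than $x$, $y$, $z$.

An exit $\beta \in \In(w_i,x)$ is said to be \emph{fed from $f$}, where $f \in \{y,z\}$,
if $\beta=\tau_{u,x,w_i}(c)$ for a good exit $c \in \Out(u,x)$,
at which the walk from some element of $A_{fx}$ first probes $(u,x)$.

\begin{claim}\label{claim_fed}
For each $i$, all but at most $8\epsilon r$ elements of $\In(w_i,x)$
are fed from $y$ or from $z$.
\end{claim}

For $\{f,g,h\}=\{x,y,z\}$, let $m_g=|A_{fg}|+|A_{hg}|$.
In the graph $\{af, fu, uh, hb\}$,
the walks from $A_{fg}$ end in distinct exits of $K$ on the side of $b$,
and those from $A_{hg}$ end in distinct exits on the side of $a$.
So all these walks are disjoint,
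and their first probes of $(u,g)$ are $m_g$ distinct elements of $\Out(u,g)$.
By Claim~\ref{claim_half}, $m_g \leqslant r/2+\epsilon r$.
On the other hand, $m_x+m_y+m_z$ is the number of good exits
in $\In(u,x) \cup \In(u,y) \cup \In(u,z)$, which is at least $3r/2-4\epsilon r$.
Therefore, $m_x \geqslant r/2-6\epsilon r$.
At least $r/2-7\epsilon r$ of the corresponding elements of $\Out(u,x)$ are good.
They are mapped injectively to $\In(w_i,x)$,
a set with at most $r/2+\epsilon r$ elements.
This proves Claim~\ref{claim_fed}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[hub/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[hub] (u) at (0,0) {$u$};
\node[hub] (y) at (2,0) {$y$};
\node[hub] (q) at (4,0) {$q$};
\node[hub] (x) at (2,1.5) {$x$};
\node[hub] (z) at (2,-1.5) {$z$};
\node[hub] (w1) at (6,0.8) {$w_1$};
\node[hub] (w2) at (4,1.5) {$w_2$};
\node[hub] (w3) at (4,-1.5) {$w_3$};
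\node[hub] (w4) at (6,-0.8) {$w_4$};
\draw[thick] (u)--(y) (y)--(q) (q)--(w1) (q)--(w2) (q)--(w3) (q)--(w4);
\draw[dashed] (u)--(x) (x)--(w2) (u)--(z) (z)--(w3);
\end{tikzpicture}
\caption{The tree $T$ (solid), and the edges used to close it into a cycle (dashed).}
\label{figure_tree}
\end{figure}

\paragraph{Choosing a walk.}
Let $T=\{uy, yq, qw_1, qw_2, qw_3, qw_4\}$ be the tree in Figure~\ref{figure_tree}.
Exchanging the names $y$ and $z$ if necessary, assume that $|A_{xy}| \geqslant |A_{xz}|$,
so that $|A_{xy}| \geqslant r/4-\epsilon r$.
Call the following exits \emph{forbidden}:
\begin{itemize}
\item all exits of the parts $P(v,w)$ that are not good;
\item for each $i$, the good exits $c \in \Out(w_i,z)$, for which $\tau_{w_i,z,u}(c)$ is not good;
\item for each $i$, the elements of $\In(w_i,x)$ that are fed neither from $y$ nor from $z$.
\end{itemize}
There are at most $(1+4+32)\epsilon r<r/4-\epsilon r$ forbidden exits.
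By Claim~\ref{claim_probe}, the $T$-walks from the elements of $A_{xy}$
probe $(u,z)$ before $(u,x)$, and are disjoint up to this probe.
Hence, for some $\alpha \in A_{xy}$,
the $T$-walk $\omega$ from $\alpha$ to its first probe of $(u,z)$
contains no forbidden exit.
In particular, all exits on $\omega$ are good.

Since $\alpha \in A_{xy}$, the walk $\omega$ probes $(u,y)$,
and, by Claim~\ref{claim_transport}, goes on to an exit in $\In(q,y)$.
By Claim~\ref{claim_probe} for the star with centre $q$ and leaves $w_1, \ldots, w_4$,
it then probes all four pairs $(w_i,z)$ before it probes $(q,y)$ again.
Renumber the hubs $w_i$ in the order in which $\omega$ first arrives at the hub links of $P(w_i,q)$.
By Claim~\ref{claim_probe} for the single hub $w_i$,
after this arrival $\omega$ probes both $(w_i,x)$ and $(w_i,z)$
before it goes back through the gate $w_iq$.

Consequently, the following three exits occur on $\omega$, in this order.
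\begin{itemize}
\item $\lambda \in \In(q,w_1)$ is the first configuration on the hub link of $P(q,w_1)$
	after the first arrival at $w_1$.
\item $\beta \in \In(w_2,x)$ is the first configuration on the hub link of $P(w_2,x)$
	after the first probe of $(w_2,x)$.
\item $\gamma \in \Out(w_3,z)$ is the first probe of $(w_3,z)$.
\end{itemize}
By Claim~\ref{claim_probe} for the tree $T$ with the leaf $w_1$ removed,
the walk from $\lambda$ probes $(u,z)$ before $(q,w_1)$.
By the same claim for $T$, the walk from $\beta$ probes $(u,z)$ before $(w_2,x)$.
Altogether, $\omega$ has the following properties.
\begin{enumerate}
\item[(i)] It never probes $(u,x)$, and it probes $(u,z)$ only in its last configuration.
\item[(ii)] Up to $\gamma$, it does not probe $(w_4,b)$.
\item[(iii)] From $\beta$ on, it probes neither $(w_2,x)$ nor $(w_1,b)$.
\item[(iv)] Between $\beta$ and $\gamma$, it does not probe $(q,y)$.
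\end{enumerate}
Let $\zeta=\tau_{w_3,z,u}(\gamma)$.
As $\gamma$ is not forbidden, $\zeta$ is good, and so $\zeta \in A_{zx} \cup A_{zy}$.

\paragraph{The first cycle.}
Consider the admissible graph
\[
	G_1=T \cup \{ax,\; xu,\; w_3z,\; zu,\; w_4b\},
\]
in which the edge $ux$ separates $a$ from $b$.
By (i) and (ii), the $G_1$-walk from $\alpha$ follows $\omega$ up to $\gamma$.
By Claim~\ref{claim_transport}, it continues to $\zeta$.
If $\zeta$ were in $A_{zx}$, this walk would next probe $(u,x)$,
contrary to Claim~\ref{claim_good}.
Therefore, $\zeta \in A_{zy}$.

\paragraph{The second cycle.}
Suppose that $\beta$ is fed from $y$, by a walk beginning at $\alpha' \in A_{yx}$.
Consider the admissible graph
\[
	G_2=(T \setminus \{yq\}) \cup \{ay,\; ux,\; xw_2,\; w_3z,\; zu,\; w_1b\},
\]
in which the edge $uy$ separates $a$ from $b$.
The $G_2$-walk from $\alpha'$ probes $(u,x)$ and goes on to $\beta$.
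By (iii) and (iv), it follows $\omega$ from $\beta$ to $\gamma$, and then it continues to $\zeta$.
Since $\zeta \in A_{zy}$, it next probes $(u,y)$, contrary to Claim~\ref{claim_good}.

\paragraph{The third cycle.}
As $\beta$ is not forbidden, it must be fed from $z$, by a walk beginning at $\alpha'' \in A_{zx}$.
Consider the admissible graph
\[
	G_3=T \cup \{az,\; zu,\; ux,\; xw_2,\; w_1b\},
\]
in which the edge $uz$ separates $a$ from $b$.
The $G_3$-walk from $\alpha''$ probes $(u,x)$ and goes on to $\beta$.
By (i) and (iii), it follows $\omega$ from $\beta$ to the very end, where it probes $(u,z)$.
This contradicts Claim~\ref{claim_good} once more, and completes the proof.
\end{proof}

Since the rank is an integer, repeating the lemma brings it to zero.

\begin{lemma}\label{lemma_zero}
Let a walker of width $m \geqslant 1$ be given on a network,
and let $K$ be a copy of $N_e$ in this network, with $e \geqslant 1+\eta^{-1}\log(2m)$.
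Then $K$ has an admissible setting, under which it has no crossings.
\end{lemma}
\begin{proof}
Under any admissible setting, a copy of $N_1$ has rank at most $2m$.
Apply Lemma~\ref{lemma_sieve} separately to each copy of $N_2$ in $K$,
then to each copy of $N_3$, and so on.
The resulting rank of $K$ is at most $2m(1-\eta)^{e-1}<1$.
\end{proof}

\section{Mazes made of sieves}\label{section_layout}

The network $N_d$ is now drawn as a set of cells $B_d$, called a \emph{block}.
Let $W_d=6 \cdot 112^d-5$.
The block $B_d$ will lie in the box
\[
	\{0,\ldots,W_d-1\} \times \{0,\ldots,132d\} \times \{0,1,2\},
\]
and will have two \emph{end cells}, $(0,0,0)$ and $(W_d-1,0,0)$.

\begin{definition}
The block $B_0$ is the single cell $(0,0,0)$, which serves as both of its end cells.
The block $B_{d+1}$ consists of the following cells.
\begin{itemize}
\item There are $112$ copies of $B_d$, one for each link of the sieve.
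	They are shifted along the first axis by $i(W_d+5)$, for $i=0,\ldots,111$.
	The two ends of each copy are assigned to the two end-points of its link,
	so that the left end of the first copy and the right end of the last copy
	are assigned to the terminals.
\item The $66$ hubs and gates $v$ receive distinct numbers
	$y_v \in \{132d+2, 132d+4, \ldots, 132d+132\}$.
	Each end $(x,0,0)$ of a copy assigned to $v$ is extended by a \emph{wire}
	\[
		(x\pm 1,0,0),\; (x\pm 2,0,0),\; (x\pm 2,1,0),\; \ldots,\; (x\pm 2,y_v,0),\; (x\pm 2,y_v,1),
	\]
	with the plus sign for right ends and the minus sign for left ends.
\item The wires of $v$ are joined by a \emph{track},
	which is the shortest segment of cells $(x,y_v,2)$ passing above all their last cells.
\end{itemize}
The track and the wires of $v$ form the \emph{junction} of $v$.
A gate is closed by removing the second cell of its track.
\end{definition}

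Distinct wires are at distance at least $2$ from each other, and so are distinct tracks.
A wire passes under other tracks with an empty cell between them.
Hence, each junction is a tree of degree at most three.
It touches no other junction, and it touches the copies of $B_d$ only at the ends assigned to it.
The track of a gate has at least three cells,
and closing the gate separates its two wires.
The removed cell is adjacent only to cells of the same junction.

It follows by induction on $e$ that $B_{d+e}$ is the network $N_e$,
with each link replaced by a copy of $B_d$,
and with each non-terminal vertex replaced by a junction.

\begin{lemma}\label{lemma_layout}
The block $B_d$ has at most $2^{20d}$ cells, each with at most three neighbours.
Under every admissible setting, its end cells are connected,
and it remains planar as a graph when they are joined by an extra edge.
\end{lemma}
\begin{proof}
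For $d \geqslant 1$, the box has $3W_d(132d+1) \leqslant 2^{20d}$ cells.
The bound on the degree and the connectivity hold by construction.
To prove planarity by induction, replace the copies of $B_d$ in $B_{d+1}$ with single edges.
Since the junctions are trees, the resulting graph has at most one cycle.
With the extra edge, it has at most two independent cycles, and is therefore planar.
By the induction hypothesis, each copy of $B_d$ has a plane drawing
with both end cells on the outer face, and so it can be substituted back.
\end{proof}

\section{Lower bound for teams of robots}\label{section_teams}

Let $k \geqslant 1$ and $s \geqslant 2$.
Let $\ell=\lceil \log (ks) \rceil$ and $L=2^{78}$, and define
\[
	d_0=0, \qquad d_j=L^j \ell \quad (1 \leqslant j \leqslant k).
\]
The set $H$ consists of the block $B_{d_k}$ and the two cells
$v_{\mathrm{start}}=(-1,0,0)$ and $v_{\mathrm{goal}}=(W_{d_k},0,0)$.
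The copies of $B_{d_j}$ used in its construction are called \emph{$j$-blocks}.
Every $j$-block $X$ has exactly two adjacent cells in $H \setminus X$.
A robot \emph{traverses} $X$ if it is in one of these cells at a moment $t_0$,
in the other one at a later moment $t_1$,
and in $X$ at all moments strictly in between.
The latter are the \emph{moments of the traversal}.

Fix a team of $k$ robots with $s$ states.
The plan is to make a $j$-block impassable for fewer than $j+1$ robots.
A group of $j$ robots is then to be treated as a single walker,
and the size of the trap depends on how many configurations this walker has.
If the robots could be anywhere in a $(j-1)$-block,
the size of this block would be raised to the $j$-th power,
and the final bound would have $k!$ in the exponent.
This is avoided by observing the group only when it is concentrated at all scales at once.

\begin{definition}
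A \emph{cluster} in a $j$-block $X$, at a given moment,
is a set of $j+1$ distinct robots $p_0, \ldots, p_j$,
for which there are blocks $X_0 \subset X_1 \subset \ldots \subset X_j=X$,
such that each $X_i$ is an $i$-block containing the robot $p_i$.
\end{definition}

\begin{definition}
A $j$-block $X$ with a fixed setting is a \emph{barrier}
if, whenever a robot traverses $X$,
there is a cluster in $X$ at some moment of this traversal.
This is required for every setting of the gates outside $X$,
and for every computation of the team, beginning in any cells and in any states.
\end{definition}

Every $0$-block is a barrier, because the traversing robot is a cluster on its own.

\begin{lemma}\label{lemma_barrier}
Let $X$ be a $j$-block, with $1 \leqslant j \leqslant k$.
Assume that all $(j-1)$-blocks in $X$ have been given admissible settings that make them barriers.
Then these settings extend to an admissible setting that makes $X$ a barrier.
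\end{lemma}

Suppose that $X$ is traversed without a cluster in it.
Then, whenever $j$ robots form a cluster in a $(j-1)$-block, they are alone in $X$.
Other robots can approach them only by traversing a smaller barrier,
which would create another cluster.
So each cluster determines the next one,
and the sequence of clusters can be stopped by Lemma~\ref{lemma_zero}.

\begin{proof}[Proof of Lemma~\ref{lemma_barrier}]
Let $e=d_j-d_{j-1}-1$.
Regard $X$ as the network $N_{e+1}$, whose links are the $(j-1)$-blocks in $X$.
For each link $Z$ other than the two end links,
let $U(Z)$ be the union of $Z$, the junctions at its two end-points,
and all links attached to these junctions.

\paragraph{The walker.}
A configuration on a link $Z$ is a set $J$ of $j$ robots,
with their states and cells, such that $J$ is a cluster in $Z$.
To define the next configuration under a given setting,
run the robots of $J$ with all other robots absent,
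until the first later moment at which $J$ is a cluster in some link.
If there is such a moment, and the robots stay in $U(Z)$ up to and including it,
then their states and cells at this moment form the next configuration.
Otherwise, the next configuration is undefined.
It is also undefined on the two end links.

This is a walker in the sense of Definition~\ref{definition_walker}.
Indeed, robots that stay in $U(Z)$ can get from $Z$ to another link
only through a junction at an end-point of $Z$, which must not be a closed gate.
Furthermore, the settings inside the links are fixed,
and the only other gates whose state can be seen from $U(Z)$ are the end-points of $Z$.

A configuration on $Z$ is specified by the $0$-block $X_0$,
which determines the whole chain of blocks,
and by the number, the state and the cell of each robot $p_i$.
So the walker has width
\[
	m=|B_{d_{j-1}}| \cdot \prod_{i=0}^{j-1} \big(ks\,|B_{d_i}|\big).
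\]
By Lemma~\ref{lemma_layout}, and since $d_0+\ldots+d_{j-1} \leqslant 2d_{j-1}$,
\[
	\log(2m) \leqslant 1+j\ell+60\,d_{j-1} \leqslant 62\,L^{j-1}\ell.
\]
On the other hand, $e-1 \geqslant (L-3)L^{j-1}\ell$ and $L-3 \geqslant 62\,\eta^{-1}$.
Hence, Lemma~\ref{lemma_zero} applies to every part of $N_{e+1}$.

\paragraph{The setting.}
In the outermost sieve of $X$, open only the gate $ab$.
Let $Y$ be the part between the hub $a$ and this gate.
Every path in $X$ between its two end cells passes through $Y$.
Using Lemma~\ref{lemma_zero}, give $Y$ an admissible setting
under which the walker has no crossings of $Y$.
Give the other parts any admissible settings.
Note that, for each link $Z$ of $Y$, the set $U(Z)$ contains neither of the end links of $X$.

\paragraph{Correctness.}
Suppose that, in some computation, a robot $p$ traverses $X$,
and there is no cluster in $X$ at any moment of this traversal.
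Call a moment of the traversal \emph{critical}
if there is a cluster in one of the links of $X$.
At a critical moment, the $j$ robots of this cluster are the only robots in $X$,
because any further robot would complete a cluster in $X$.
In particular, $p$ is one of them.
So each critical moment $t$ defines a unique configuration $c(t)$ of the walker,
and it lies on the link that contains $p$.

\begin{claim}\label{claim_step}
If $t<t'$ are consecutive critical moments and $c(t)$ lies on a link $Z$ of $Y$,
then $c(t')=\nextc(c(t))$.
\end{claim}

No robot makes a complete traversal of a link of $X$ within the time interval $[t,t']$.
Indeed, the links are barriers,
and so such a traversal would produce a critical moment strictly between $t$ and $t'$.
Let $J$ be the set of robots in $c(t)$.
A robot of $J$ can leave $U(Z)$ only by traversing a link adjacent to $Z$.
Any other robot is outside $X$ at the moment $t$,
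and can reach $U(Z)$ only by traversing an end link of $X$.
Thus, throughout $[t,t']$, the robots in $U(Z)$ are exactly those of $J$,
and they move as if the others were absent.
At the moment $t'$, the cluster is in the link containing $p$.
This link lies in $U(Z)$, and hence the cluster is $J$ again.
As there are no critical moments in between, Claim~\ref{claim_step} follows.

Let $Z_1$ and $Z_2$ be the end links of $Y$.
The robot $p$ traverses both of them,
and so each of them carries $c(t)$ for some critical moment $t$.
Choose critical moments $t<t^*$, such that $c(t)$ and $c(t^*)$ lie on different end links of $Y$,
and no critical moment strictly between them has its configuration on $Z_1$ or $Z_2$.
Say, $c(t)$ lies on $Z_1$ and $c(t^*)$ on $Z_2$.

At each critical moment between $t$ and $t^*$, the robot $p$ is in $Y$.
Indeed, if it were outside $Y$ on the side of $Z_1$,
then it would have to traverse $Z_1$ before $t^*$.
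If it were outside $Y$ on the side of $Z_2$, then it would have traversed $Z_2$ after $t$.
Either traversal would give a critical moment excluded by the choice of $t$ and $t^*$.

By Claim~\ref{claim_step}, the configurations at the critical moments from $t$ to $t^*$
form a crossing of $Y$.
This contradicts the choice of the setting of $Y$.
\end{proof}

It remains to observe that a cluster in a $k$-block needs more robots than there are.

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
The set $H$ and the cells $v_{\mathrm{start}}, v_{\mathrm{goal}}$ depend only on $k$ and $s$.
Since $\ell \leqslant 2^k \log s$, Lemma~\ref{lemma_layout} gives
\[
	|H| \leqslant 2^{20L^k\ell}+2 \leqslant s^{20(2L)^k}+2 \leqslant s^{C^k},
	\qquad \text{for } C=2^{84}.
\]

Given a team, apply Lemma~\ref{lemma_barrier} to each $1$-block,
then to each $2$-block, and so on.
This yields an admissible setting, under which the only $k$-block is a barrier.
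A cluster in this block would consist of $k+1$ robots,
and therefore no robot ever traverses it.

Remove from $H$ the cells corresponding to the closed gates,
and let $\Lambda$ be the connected component of $v_{\mathrm{start}}$.
By Lemma~\ref{lemma_layout}, the maze $\Lambda$ contains $v_{\mathrm{goal}}$,
is planar, and has degree at most three.
A robot starting at $v_{\mathrm{start}}$
could reach $v_{\mathrm{goal}}$ only by traversing the $k$-block.
\end{proof}

\section{Lower bounds on memory and on the number of pebbles}\label{section_consequences}

Theorem~\ref{theorem_main} can be restated as a trade-off between the two resources.
The team in the following statements may depend on $n$.

\begin{theorem}\label{theorem_tradeoff}
If $k$ robots with $b \geqslant 1$ bits of memory each,
or one such robot with $k-1$ pebbles,
search all three-layer mazes with at most $n$ cells, then
\[
	b \cdot C^k > \log n.
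\]
\end{theorem}
\begin{proof}
Otherwise, Theorem~\ref{theorem_main} with $s=2^b$
gives a trap with at most $2^{bC^k} \leqslant n$ cells.
\end{proof}

By Theorems~\ref{known_memory} and~\ref{known_pebbles}, this bound is tight at both extremes.

\begin{corollary}\label{corollary_tight}
The following holds for searching all three-dimensional mazes with at most $n$ cells,
with or without access to coordinates.
\begin{itemize}
\item For every fixed number of robots and pebbles,
	$\Theta(\log n)$ bits of memory per robot are necessary and sufficient.
\item For every fixed $0<\epsilon<1$, with $(\log n)^{1-\epsilon}$ bits per robot,
	$\Theta(\log\log n)$ robots are necessary and sufficient.
	For a single robot with this much memory,
	$\Theta(\log\log n)$ pebbles are necessary and sufficient.
\end{itemize}
\end{corollary}

Since the transitions may depend on the cell in any way,
other kinds of fixed local information do not help either.

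\begin{corollary}
Theorem~\ref{theorem_tradeoff}, with a larger constant $C$, and Corollary~\ref{corollary_tight}
also hold for connected planar graphs of degree at most three with at most $n$ nodes,
in which the nodes have distinct identifiers from $\{1,\ldots,n\}$.
Here a robot sees the identifiers of its node and of all neighbours,
as well as the edge by which it has arrived.
\end{corollary}
\begin{proof}
Number the cells of $H$ in advance,
and order the edges at each cell of a maze by their directions.
The identifiers seen by a robot are then determined
by its cell and by the set of free directions.
The last move takes three more bits to remember.
So, on the mazes contained in $H$, a team for graphs with identifiers
is a team in the sense of Section~\ref{section_definitions},
and Theorem~\ref{theorem_main} applies.
\end{proof}

The last application is to geometric routing.
A \emph{unit ball graph} has points of $\mathbb{R}^3$ as nodes,
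with edges between the points at distance at most~$1$.
Durocher, Kirkpatrick and Narayanan~\cite{DurocherKirkpatrickNarayanan}
proved that no local algorithm without memory guarantees delivery in these graphs.
Braverman~\cite{Braverman} observed that $O(\log n)$ bits carried by the message are enough.

\begin{corollary}
Every deterministic routing algorithm that guarantees delivery
in all connected unit ball graphs with at most $n$ nodes, and stores nothing in the nodes,
needs $\Omega(\log n)$ rewritable bits in the message.
This holds even if each node is given the coordinates
of itself, its neighbours, the previous node, the source and the destination.
\end{corollary}
\begin{proof}
A maze is a unit ball graph.
With the source $v_{\mathrm{start}}$ and the destination $v_{\mathrm{goal}}$ fixed,
a message with $b$ rewritable bits is a robot with at most $2^{b+3}$ states.
Apply Theorem~\ref{theorem_main} with $k=1$.
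\end{proof}

\section{Conclusion}

Searching three-dimensional mazes takes as much memory, and as many robots or pebbles,
as searching arbitrary anonymous graphs, up to constant factors.
Some questions remain.

Three layers are necessary for Theorem~\ref{theorem_main}.
In a maze with two layers, merging the cells that lie one above the other
yields a subgraph of the plane grid,
which two automata can search~\cite{BlumKozen}.
The present method does not determine the memory needed by a \emph{single} robot in a plane maze.
When a piece of a plane maze has both terminals on its outer boundary,
following a wall always leads through it,
and so the rank cannot be brought to zero.

No attempt has been made to optimize the constants,
and the value of $C$ obtained here is enormous.
It would be interesting to find the true degree of the polynomial
that bounds the size of a trap for one robot,
and to know whether access to coordinates changes it.

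Finally, the argument for teams relies on the robots communicating only when they meet.
It says nothing about multi-head automata,
whose heads share one finite control at any distance.

\begin{thebibliography}{99}

\bibitem{AKLLR} R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lov\'asz, C. Rackoff,
	``Random walks, universal traversal sequences, and the complexity of maze problems'',
	\emph{FOCS 1979}, 218--223.

\bibitem{BlumKozen} M. Blum, D. Kozen,
	``On the power of the compass (or, why mazes are easier to search than graphs)'',
	\emph{FOCS 1978}, 132--142.

\bibitem{BlumSakoda} M. Blum, W. J. Sakoda,
	``On the capability of finite automata in 2 and 3 dimensional space'',
	\emph{FOCS 1977}, 147--161.

\bibitem{BojanczykColcombet} M. Boja\'nczyk, T. Colcombet,
	``Tree-walking automata cannot be determinized'',
	\emph{Theoretical Computer Science}, 350:2--3 (2006), 164--173.

\bibitem{Braverman} M. Braverman,
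	``On ad hoc routing with guaranteed delivery'',
	\emph{PODC 2008}, 418.

\bibitem{Budach} L. Budach,
	``Automata and labyrinths'',
	\emph{Mathematische Nachrichten}, 86:1 (1978), 195--282.

\bibitem{DisserHackfeldKlimm} Y. Disser, J. Hackfeld, M. Klimm,
	``Tight bounds for undirected graph exploration with pebbles and multiple agents'',
	\emph{Journal of the ACM}, 66:6 (2019), article 40; arXiv:1805.03476.

\bibitem{DurocherKirkpatrickNarayanan} S. Durocher, D. Kirkpatrick, L. Narayanan,
	``On routing with guaranteed delivery in three-dimensional ad hoc wireless networks'',
	\emph{Wireless Networks}, 16 (2010), 227--235.

\bibitem{FeigenbaumEtAl} J. Feigenbaum, B. Godfrey, A. Panda, M. Schapira, S. Shenker, A. Singla,
	``Brief announcement: On the resilience of routing tables'',
	\emph{PODC 2012}, 237--238.

\bibitem{FraigniaudEtAl} P. Fraigniaud, D. Ilcinkas, G. Peer, A. Pelc, D. Peleg,
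	``Graph exploration by a finite automaton'',
	\emph{Theoretical Computer Science}, 345:2--3 (2005), 331--344.

\bibitem{FraserKranakisUrrutia} M. Fraser, E. Kranakis, J. Urrutia,
	``Memory requirements for local geometric routing and traversal in digraphs'',
	\emph{CCCG 2008}.

\bibitem{Hemmerling_traps} A. Hemmerling,
	``Normed two-plane traps for finite systems of cooperating compass automata'',
	\emph{Elektronische Informationsverarbeitung und Kybernetik}, 23 (1987), 453--470.

\bibitem{Hemmerling_book} A. Hemmerling,
	\emph{Labyrinth Problems: Labyrinth-Searching Abilities of Automata},
	Teubner, Leipzig, 1989.

\bibitem{Hoffmann} F. Hoffmann,
	``One pebble does not suffice to search plane labyrinths'',
	\emph{FCT 1981}, LNCS 117, 433--444.

\bibitem{KawashimaKitamuraIzumi} Y. Kawashima, N. Kitamura, T. Izumi,
	``Improved algorithms for local failover routing on directed graphs'',
	arXiv:2607.11229, 2026.

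\bibitem{MartynovaOkhotin} O. Martynova, A. Okhotin,
	``State complexity of halting, returning and reversible graph-walking automata'',
	arXiv:2011.14856, 2020.

\bibitem{OpenAI} OpenAI,
	``An exponential two-way deterministic state lower bound for one-way liveness'',
	preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Reingold} O. Reingold,
	``Undirected connectivity in log-space'',
	\emph{Journal of the ACM}, 55:4 (2008), article 17.

\bibitem{Rollik} H.-A. Rollik,
	``Automaten in planaren Graphen'',
	\emph{Acta Informatica}, 13 (1980), 287--298.

\bibitem{Sipser_sweeping} M. Sipser,
	``Lower bounds on the size of sweeping automata'',
	\emph{Journal of Computer and System Sciences}, 21:2 (1980), 195--202.

\end{thebibliography}
\end{document}
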